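\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\def\demo{\noindent{\bf Proof. }}
\def\qed{\hspace*{\fill}$\square$\medskip}
\def\CC{{\mathbb C}}
\def\pp{{\mathbb P}}
\def\TT{{\bf T}}
\def\fm{{\mathfrak m}}
\def\fM{{\mathfrak M}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\Rees{{\cal R}}
\def\Sym{{\cal S}}
\def\cA{{\cal A}}
\def\cK{{\cal K}}
\def\cL{{\cal L}}
\def\cO{{\cal O}}
\def\cZ{{\cal Z}}
\def\dd{{\rm d}}
\def\hht{{\rm ht}\,}
\def\depth{{\rm depth}\,}
\def\rk{{\rm rank}\,}
\def\Ext{{\rm Ext}}

\begin{document}

\begin{center}
{\Large\bf Gradient ideals of linear type\\[4pt] and the irregularity of a surface}
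\footnotetext{Mathematics Subject Classification 2020. Primary 13A30, 14J70; Secondary 13D45, 14B05, 14J17.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We give a necessary and sufficient condition for the gradient ideal of a complex projective hypersurface to be of linear type when the singular locus has dimension at most one. This covers all reduced surfaces in $\pp^3$. Besides two local conditions there is a global one, carried by the Hartshorne--Rao module of the singular curve. For a surface with nodal general plane section, we prove that linear type forces the normalization $S$ to have irregularity $q(S)=0$. For a general projection, of degree $d$, of a smooth surface $S$ with $H^1(\cO_S(k))=0$ for $k\geq 1$, the Rees algebra has exactly $q(S)$ nonlinear defining equations, all of bidegree $(d-2,2)$, and both the Rees algebra and the Aluffi algebra are Cohen--Macaulay. Among quartic surfaces with nodal general plane section, the local conditions suffice with precisely one family of exceptions, the elliptic scrolls with two double lines. We also exhibit a quartic surface that is not tame although its gradient ideal is of linear type.
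\end{abstract}

\section*{Introduction}

This paper grows out of a theorem of A. Nasrollah Nejad and A. Simis (\cite[Theorem 3.12]{NS}): in a family of rational plane quartics with fixed singularity type, the general member has gradient ideal of linear type. Here the {\em gradient ideal} of a form $f$ is the ideal $I$ generated by its partial derivatives, and $I$ is of {\em linear type} if its symmetric algebra equals its Rees algebra. The property matters because it identifies the Aluffi algebra of the hypersurface $X=V(f)$, which computes the characteristic cycle of $X$ (\cite{Aluffi}), with a symmetric algebra.

For isolated singularities the matter has since been settled. Linear type is then a local property, equivalent to the quasi-homogeneity of every singular point (\cite[Corollary 3.2]{NS}, \cite{Nejad}). Farrahy and Nasrollah Nejad deduced that it holds for every reduced plane quartic, and asked which singular hypersurfaces have it in general (\cite[Question 2.2]{FN}).

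For non-isolated singularities the known necessary conditions and the known sufficient conditions do not meet. Linear type implies two conditions that can be checked at the points of $X$, namely strong Euler homogeneity and Saito holonomicity (see \cite[Proposition 4.14]{dV}, and \cite{LZ} for a test of the former by syzygies). Walther proved the converse for {\em tame} divisors, those for which the module of logarithmic $p$-forms has projective dimension at most $p$ for every $p$ (\cite{Walther}). Some global hypothesis is needed, as one sees from certain hyperplane arrangements (\cite{Walther}, \cite{NS2}). The Rees algebra of one such arrangement, with nine planes, is worked out in \cite{NS2}.

We close this gap when the singular locus of $X\subset\pp^n$ has dimension at most one, in particular for every reduced surface in $\pp^3$. Theorem~\ref{criterion} says that $I$ is of linear type if and only if two local conditions hold and the syzygies of $I$ produce all the equations of a general fiber of the polar map in certain degrees. These degrees are read off the generators of the Hartshorne--Rao module of the singular curve. For isolated singularities there is no degree to check, and one recovers the criterion behind the results on plane quartics.

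Our main result, Theorem~\ref{irregularity}, finds the geometry in this global condition. Let $X\subset\pp^3$ be a surface of degree $d$ with nodal general plane section, let $S$ be its normalization and let $q(S)=h^1(S,\cO_S)$. We prove that
$$I \mbox{ is of linear type}\quad\Longrightarrow\quad q(S)=0.$$
If the local conditions hold and $H^1(S,\cO_S(k))=0$ for $k\geq1$, we determine the whole kernel of the map from the symmetric algebra to the Rees algebra. It is
$$H^1(S,\cO_S)\otimes_{\CC}\CC[T_0,\ldots,T_3],\quad\mbox{generated in bidegree } (d-2,2).$$
Moreover the Rees algebra and the Aluffi algebra are then Cohen--Macaulay, whether or not $I$ is of linear type. This applies to a general projection of any smooth surface in a sufficiently positive embedding.

At the end we return to degree four. For a quartic surface with nodal general plane section, the local conditions imply linear type unless the surface is an elliptic scroll with two double lines (Theorem~\ref{quartics}). No surface of lower degree is an exception. Another quartic shows that tameness is not necessary for linear type, so Theorem~\ref{criterion} also gives positive answers beyond the reach of Walther's theorem.

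The first section uses the approximation complex of Herzog, Simis and Vasconcelos (\cite{HSV}). Computing the torsion of a symmetric algebra from its local cohomology is a standard technique in implicitization (see \cite{BCJ}). The second section rewrites the complex in differential forms, as Walther does, and compares its differential with the exterior derivative. The comparison uses Saito's residue (\cite{Saito}) and an algebraic form of Witten's conjugation trick (\cite{Witten}).

\section{Singular loci of dimension at most one}

\subsection{Preliminaries}

Let $R=\CC[x_0,\ldots,x_n]$, $n\geq2$, and $\fm=(x_0,\ldots,x_n)$. Let $f\in R$ be a form of degree $d\geq2$, let $X=V(f)\subset\pp^n$, and let $I=(f_0,\ldots,f_n)$, where $f_i=\partial f/\partial x_i$. By the Euler formula $f\in I$. {\em We assume throughout that $\hht I\geq n-1$.}

The symmetric algebra $\Sym$ and the Rees algebra $\Rees$ of $I$ are bigraded quotients of $R[\TT]=R[T_0,\ldots,T_n]$, where $\deg x_i=(1,0)$ and $\deg T_i=(0,1)$. Set
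$$\cK=\ker(\Sym\twoheadrightarrow\Rees),\qquad \fM=(\fm,\TT).$$

Let $K_\bullet$ be the Koszul complex on $f_0,\ldots,f_n$, with cycles $Z_i$, boundaries $B_i$ and homology $H_i$. We grade all these modules by the degree of the coefficients, so that the Koszul differential raises degrees by $d-1$. The {\em approximation complex} $\cZ_\bullet$ has terms
$$\cZ_i=Z_i\otimes_\CC\CC[\TT](-i),\qquad 0\leq i\leq n,$$
and its differential is contraction with $(T_0,\ldots,T_n)$. One has $H_0(\cZ_\bullet)=\Sym$.

Set $W=H^2_\fm(Z_2)$ and $W'=H^2_\fm(Z_1)$. Up to a shift $W'\simeq H^0_\fm(R/I)$, so $W'$ has finite length. The differential $\cZ_2\to\cZ_1$ induces a map
$$\psi:W\otimes_\CC\CC[\TT](-2)\longrightarrow W'\otimes_\CC\CC[\TT](-1).$$
We write $\psi_t:W\to W'$ for its value at $t\in\CC^{n+1}$.

Let $I_\Gamma$ be the intersection of the primary components of $I$ of height $n-1$. It defines a curve $\Gamma\subset\pp^n$, possibly empty or non-reduced, which we call the {\em singular curve}. Its {\em Hartshorne--Rao module} is
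$$M=H^1_\fm(R/I_\Gamma)=\bigoplus_j H^1(\pp^n,{\cal I}_\Gamma(j)).$$
This module has finite length, and it vanishes exactly when $\Gamma$ is empty or arithmetically Cohen--Macaulay. For arrangements of hypersurfaces it is studied in \cite{MN}. Finally, put
$$\rho=(n-1)(d-1)-n-1.$$

\begin{Lemma}\label{cycles}
With this notation:
\begin{enumerate}
\item[{\rm (a)}] $\depth Z_2\geq2$, and $\depth Z_i\geq i+1$ for $0\leq i\leq n$, $i\neq2$.
\item[{\rm (b)}] $W$ is the graded $\CC$-dual of the $R$-module $M(\rho)$. In particular $W_e\simeq (M_{\rho-e})^*$.
\end{enumerate}
\end{Lemma}
\demo (a) We have $Z_0=R$, and $Z_1,Z_2$ are second syzygies. For $i\geq3$ the height assumption gives $H_i=0$. Hence $Z_i=B_i$ has the free resolution $0\to K_{n+1}\to\cdots\to K_{i+1}$, of length $n-i$.

(b) If $n=2$, then $Z_2$ is reflexive of rank one, hence free, and $\Gamma$ is empty or a plane curve. So both modules vanish. Let $n\geq3$ and put $c=n-1$ and $a=c(d-1)$. The free resolution $0\to K_{n+1}\to\cdots\to K_3$ of $B_2$ has length $c-1\geq1$ and gives
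$$\Ext^{c-1}_R(B_2,R)\simeq (R/I)(a),\qquad \Ext^c_R(B_2,R)=0.$$
If $\Gamma$ is empty, then $Z_2=B_2$ has depth at least $3$ and we are done.

Otherwise let $C=\bigoplus_jH^0(\cO_\Gamma(j))$. This is a Cohen--Macaulay $R$-module of dimension $2$. The natural map $R/I\to C$ has cokernel $M$, and its kernel has dimension at most one. Therefore
$$H_2(a)\simeq\Ext^c_R(R/I,R)\simeq\Ext^c_R(C,R),\qquad\mbox{hence}\qquad \Ext^c_R(H_2,R)\simeq C(a).$$
Dualizing $0\to B_2\to Z_2\to H_2\to0$, we get an exact sequence
$$(R/I)(a)\longrightarrow C(a)\longrightarrow\Ext^c_R(Z_2,R)\longrightarrow0.$$
Let $v\in C_0$ be the image of $1$. Being a second syzygy, $Z_2$ has projective dimension at most $c-1$ locally at every prime of height at most $n$. Thus the graded module $\Ext^c_R(Z_2,R)$ has finite length. It follows that $v$ generates the sheaf $\cO_\Gamma$, so $v$ is a unit of $C$ and $C/Rv\simeq M$. Hence $\Ext_R^c(Z_2,R(-n-1))\simeq M(\rho)$, and local duality gives the result.
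\qed

\subsection{The local conditions}

Consider the following two conditions.
\begin{enumerate}
\item[(L1)] $I_\fp$ is a complete intersection for every prime $\fp\supset I$ of height $n-1$.
\item[(L2)] The coordinates of the syzygies of $f_0,\ldots,f_n$ have no common zero in $\pp^n$.
\end{enumerate}
Write $\mu$ for the minimal number of generators. If $\fp$ is the ideal of a point of $\pp^n$, some syzygy is nonzero at that point if and only if $\mu(I_\fp)\leq n$. Since also $\mu(I_\fm)\leq n+1$, the two conditions together are equivalent to
\begin{equation}\label{Ginfty}
\mu(I_\fp)\leq\hht\fp\quad\mbox{for every homogeneous prime } \fp\supset I.
\end{equation}

\begin{Remark}\label{qh}\rm
Near a point of $X$, the ideal sheaf defined by $I$ is generated by any local analytic equation of $X$ and its $n$ partial derivatives. Hence (L2) holds if $X$ has a quasi-homogeneous equation, in suitable analytic coordinates, at each singular point.
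\end{Remark}

We use the following known result.

\begin{Theorem}\label{hsv}{\rm (\cite[Theorem 10.1 and Proposition 8.4]{HSV})}
Let $\fa$ be an ideal of positive height in a Cohen--Macaulay local ring. Suppose that, for every prime $\fq\supset\fa$, one has $\mu(\fa_\fq)\leq\hht\fq$, and that the $i$th Koszul homology module on a minimal generating set of $\fa_\fq$ is zero or has depth at least $\hht\fq-\mu(\fa_\fq)+i$, for every $i$. Then $\fa$ is of linear type and its approximation complex $\cZ_\bullet$, on any generating set, is acyclic.
\end{Theorem}

\begin{Lemma}\label{local}
If $I$ is of linear type, then {\rm (L1)} and {\rm (L2)} hold. If {\rm (L1)} and {\rm (L2)} hold, then $\cK$ and the modules $H_i(\cZ_\bullet)$, $i>0$, are $\fm$-power torsion.
\end{Lemma}
\demo If $I_\fp$ is of linear type, then $\mu(I_\fp)$ equals the analytic spread of $I_\fp$, which is at most $\hht\fp$. This gives (\ref{Ginfty}).

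Now assume (\ref{Ginfty}). The modules in question are graded, so it suffices to apply Theorem~\ref{hsv} to $I_\fp$ for each homogeneous prime $\fp\supset I$ other than $\fm$. A prime $\fq$ with $I\subset\fq\subset\fp$ is either $\fp$ or minimal over $I$, hence is homogeneous. Thus
$$n-1\leq\hht I_\fq\leq\mu(I_\fq)\leq\hht\fq\leq n.$$
If $I_\fq$ is a complete intersection, the depth condition is clear. If not, then $\hht I_\fq=n-1$ and $\mu(I_\fq)=\hht\fq=n$, and the only requirement is that the first Koszul homology have positive depth. This module is isomorphic to $(J:I_\fq)/J$, where $J\subset I_\fq$ is generated by a regular sequence of length $n-1$. It embeds in the one-dimensional Cohen--Macaulay ring $R_\fq/J$, so its depth is positive.
\qed

\subsection{The global condition}

\begin{Proposition}\label{torsion}
Assume {\rm (L1)} and {\rm (L2)}. Then:
\begin{enumerate}
\item[{\rm (a)}] $\cK\simeq\ker\psi$ as bigraded $R[\TT]$-modules.
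\item[{\rm (b)}] $\Sym$ is Cohen--Macaulay if and only if $M=0$.
\item[{\rm (c)}] If $\psi=0$, then $\Rees$ is Cohen--Macaulay.
\end{enumerate}
\end{Proposition}
\demo Let $D^\bullet$ be the total complex of the tensor product of $\cZ_\bullet$ with the \v Cech complex on $x_0,\ldots,x_n$. It is a bounded complex of free $\CC[\TT]$-modules. For any $\CC[\TT]$-module $E$, a spectral sequence converges to the cohomology of $D^\bullet\otimes_{\CC[\TT]}E$, and its first page has $H^p_\fm(Z_i)\otimes_\CC E$ in total degree $p-i$. By Lemma~\ref{cycles}(a), the only term of total degree $\leq0$ that can be nonzero is $W\otimes E$. The first differential leaving it is $\psi\otimes E$. The second lands in a subquotient of $H^1_\fm(R)\otimes E=0$, and there are no others. Hence, functorially in $E$,
\begin{equation}\label{edge}
H^s(D^\bullet\otimes E)=0\quad (s<0),\qquad H^0(D^\bullet\otimes E)\simeq\ker(\psi\otimes E).
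\end{equation}

(a) The other spectral sequence of $D^\bullet$ has terms $H^p_\fm(H_i(\cZ_\bullet))$. By Lemma~\ref{local} they vanish when $p>0$ and $i>0$. So $H^{-i}(D^\bullet)\simeq H_i(\cZ_\bullet)$ for $i>0$, and $H^0(D^\bullet)\simeq H^0_\fm(\Sym)$. The last module is $\cK$, because $\cK$ is $\fm$-power torsion and $\Rees$ is a domain. Now (\ref{edge}) with $E=\CC[\TT]$ proves (a). It also shows that $\cZ_\bullet$ is acyclic.

(b) Take $E=H^{n+1}_{(\TT)}(\CC[\TT])$, the only nonzero cohomology module of the \v Cech complex on $\TT$. Since $\cZ_\bullet$ resolves $\Sym$ and $D^\bullet$ is free over $\CC[\TT]$,
$$H^{n+1+s}_\fM(\Sym)\simeq H^s(D^\bullet\otimes E).$$
Thus $\depth\Sym\geq n+1$ and $H^{n+1}_\fM(\Sym)\simeq\ker(\psi\otimes E)$. As $\psi$ is linear in $\TT$, this kernel contains the tensor product of $W$ with the socle of $E$. So it vanishes if and only if $W=0$, that is, $M=0$. Finally $\dim\Sym=n+2$, because $\dim\Rees=n+2$ and $\dim\cK\leq n+1$.

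(c) Keep the same $E$. If $\psi=0$, then $\cK\simeq W\otimes\CC[\TT](-2)$, so $H^i_\fM(\cK)=0$ for $i\neq n+1$. The map $H^{n+1}_\fM(\cK)\to H^{n+1}_\fM(\Sym)$ is the natural map $H^0(D^\bullet)\otimes E\to H^0(D^\bullet\otimes E)$. By the functoriality of (\ref{edge}) it is identified with the identity of $W\otimes E$. The long exact sequence of $0\to\cK\to\Sym\to\Rees\to0$ now gives $H^i_\fM(\Rees)=0$ for $i\leq n+1$.
\qed

For $0\neq t\in\CC^{n+1}$ let $F_t$ be the fiber over $[t]$ of the {\em polar map}
$$(f_0:\cdots:f_n):\pp^n\setminus X\longrightarrow\pp^n.$$
For general $t$ it is a finite reduced set, by generic smoothness. Let $I(F_t)\subset R$ be its homogeneous ideal, with $I(\emptyset)=R$. Every syzygy yields an equation of $F_t$, so $I(F_t)$ contains the ideal
$$\fb_t=\Big\{\sum_i t_ia_i\;\Big|\;(a_0,\ldots,a_n)\in Z_1\Big\}.$$

\begin{Theorem}\label{criterion}
Let $X=V(f)\subset\pp^n$ be a hypersurface whose singular locus has dimension at most one. The following are equivalent:
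\begin{enumerate}
\item[{\rm (1)}] The gradient ideal $I$ is of linear type.
\item[{\rm (2)}] {\rm (L1)} and {\rm (L2)} hold, and $\psi_t:W\to W'$ is injective for some $t$.
\item[{\rm (3)}] {\rm (L1)} and {\rm (L2)} hold and, for general $t$, one has $(\fb_t)_{\rho-j}=I(F_t)_{\rho-j}$ whenever $M$ has a minimal generator of degree $j$.
\end{enumerate}
Moreover, if {\rm (L1)} and {\rm (L2)} hold, then $I(F_t)/\fb_t\simeq\ker\psi_t$ for general $t$.
\end{Theorem}
\demo By Lemma~\ref{local} we may assume (L1) and (L2). A map of finitely generated free $\CC[\TT]$-modules is injective if and only if its value at some point is injective, and then so is its value at a general point. Hence (1) and (2) are equivalent by Proposition~\ref{torsion}(a).

Denote by a subscript $t$ the fiber at $t$ of a $\CC[\TT]$-module. Apply generic freeness over $\CC[\TT]$ to $\Rees$, $\Rees/f\Rees$ and ${\rm coker}\,\psi$. For general $t$, the sequence
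$$0\longrightarrow\cK_t\longrightarrow\Sym_t=R/\fb_t\longrightarrow\Rees_t\longrightarrow0$$
is then exact, multiplication by $f$ is injective on $\Rees_t$, and $\cK_t\simeq\ker\psi_t$. After inverting $f$ the ideal $I$ becomes the unit ideal, so $\Rees[1/f]$ is defined by the elements $T_if_j-T_jf_i$. Consequently
$$\Rees_t=R\big/\big((t_if_j-t_jf_i)_{i,j}:f^\infty\big)=R/I(F_t).$$
This proves the last assertion, as an isomorphism of graded $R$-modules.

A nonzero submodule of the finite length module $W$ meets its socle. By Lemma~\ref{cycles}(b), the socle lies in the degrees $\rho-j$ listed in (3). So $\ker\psi_t$ vanishes if and only if it vanishes in these degrees. Thus (2) and (3) are equivalent.
\qed

When $M=0$ the theorem says that linear type is equivalent to (L1) and (L2). This case also follows from \cite{HSV}. It contains the theorems of \cite{NS} and \cite{FN} on plane quartics, since a singularity of a reduced plane quartic is simple or consists of four concurrent lines, hence is quasi-homogeneous.

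\subsection{Relation to the Aluffi algebra}

Let $\tilde f=\frac1d\sum x_iT_i$, which is $f$ placed in $\TT$-degree one. By \cite[Lemma 1.2]{NS} and its proof, the gradient Aluffi algebra of $f$ and the symmetric algebra of $I/(f)$ over $R/(f)$ are, respectively,
$$\cA=\Rees/(f,\tilde f)\qquad\mbox{and}\qquad\overline{\Sym}=\Sym/(f,\tilde f).$$

\begin{Proposition}\label{aluffi}
\begin{enumerate}
\item[{\rm (a)}] The kernel of $\overline\Sym\twoheadrightarrow\cA$ is isomorphic to $\cK/\tilde f\cK$.
\item[{\rm (b)}] Assume that $f$ is reduced and that {\rm (L1)} and {\rm (L2)} hold. If $\Rees$ is Cohen--Macaulay, then so is $\cA$.
\end{enumerate}
\end{Proposition}
\demo (a) Both modules vanish in $\TT$-degree zero. In $\Sym$ one has $fT_i=f_i\tilde f$, so in positive $\TT$-degrees both algebras are obtained by factoring out $\tilde f$ alone. Since $\tilde f$ is regular on $\Rees$, the sequence $0\to\cK\to\Sym\to\Rees\to0$ stays exact modulo $\tilde f$.

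(b) Write $\Rees=R[Iu]$ and grade by the degree in $u$. Put $G=\Rees/I\Rees$ and $N=\Rees+\Rees u\subset R[u]$. Then $\cA=\Rees/fN$ has dimension at most $n+1$, so it suffices to show that $H^i_\fM(N)=0$ for $i\leq n+1$. There are exact sequences
$$0\to\Rees u\to N\to R\to0,\qquad 0\to\Rees\to N\to G(-1)\to0.$$
The first shows that $H^i_\fM(N)=0$ for $i\leq n$, and that $H^{n+1}_\fM(N)$ is concentrated in degree $0$. The second then embeds $H^{n+1}_\fM(N)$ in $H^{n+1}_\fM(G)_{-1}$. By local duality it remains to prove that $\omega_1=0$, where
$$\omega=\Ext^{n+1}_{R[\TT]}(G,R[\TT](-n-1)).$$

Suppose not, and let $\fp$ be a minimal prime of the $R$-module $\omega_1$. It is homogeneous and contains $I$. Its height $h$ is at least $2$, since $f$ is reduced. Choose $k$ with $\fp^k(\omega_1)_\fp=0$ and set $\overline G=(G/\fp^kG)_\fp$. As $G$ has grade $n+1$ over $R[\TT]$, we have
$$\Ext^{n+1}_{R_\fp[\TT]}(\overline G,R_\fp[\TT](-n-1))\simeq{\rm Hom}_{G_\fp}(\overline G,\omega_\fp),$$
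and this module is nonzero in degree $1$. By local duality over $R_\fp[\TT]$, the $h$th local cohomology module of $\overline G$ is nonzero in degree $-1$. However, by (\ref{Ginfty}), $\overline G$ is generated over an Artinian ring by at most $h$ elements of degree one. So this local cohomology vanishes in degrees $>-h$, a contradiction.
\qed

\section{The gradient ideal of a projective surface}

From now on $n=3$ and $f$ is reduced, so that the standing assumption holds and $\rho=2d-6$.

We call $X$ {\em seminormal} if, away from finitely many points, its singularities are transversal crossings of two smooth sheets. Equivalently, a general plane section of $X$ has at most nodes. Normal surfaces are included. For a seminormal surface (L1) holds and $\Gamma$ is the reduced double curve.

Let $\nu:S\to X$ be the normalization, which is disconnected if $X$ is reducible. Put $\cO_S(1)=\nu^*\cO_X(1)$ and $q(S)=\dim_\CC H^1(S,\cO_S)$.

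\subsection{Preliminaries on logarithmic forms}

Let $\Omega^p$ be the module of polynomial $p$-forms on $\CC^4$. Contraction with the volume form identifies $K_i$ with $\Omega^{4-i}$. Up to signs, the Koszul differential becomes $\dd f\wedge{}$ and contraction with $t$ becomes $\dd\ell\wedge{}$, where $\ell=\sum t_ix_i$. Thus
$$Z_2=\{\alpha\in\Omega^2\mid\dd f\wedge\alpha=0\},\qquad Z_1=\{\alpha\in\Omega^3\mid\dd f\wedge\alpha=0\},$$
and we may take $\psi_t=\dd\ell\wedge{}$. The exterior derivative maps $Z_2$ into $Z_1$ and extends to their \v Cech complexes. It therefore induces a $\CC$-linear map $\partial:W\to W'$ satisfying
\begin{equation}\label{leibniz}
\partial(g\alpha)=\dd g\wedge\alpha+g\,\partial\alpha\qquad(g\in R,\ \alpha\in W).
\end{equation}
This operator is what distinguishes a gradient ideal from an arbitrary ideal generated by four forms.

\begin{Lemma}\label{residue}
Let $X$ be seminormal. Then:
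\begin{enumerate}
\item[{\rm (a)}] $W_{d-2+k}\simeq H^1(S,\cO_S(k))$ for every $k\in{\mathbb Z}$.
\item[{\rm (b)}] $\partial$ vanishes on $W_{d-2}$.
\end{enumerate}
\end{Lemma}
\demo Consider the modules of logarithmic forms
$$L^p=\{\eta\in f^{-1}\Omega^p\mid \dd f\wedge\eta\in\Omega^{p+1}\}.$$
We grade them by weight, giving weight one to each $x_i$ and each $\dd x_i$. The exterior derivative maps $L^p$ to $L^{p+1}$ and preserves weights. Since $H^2_\fm(R)=H^3_\fm(R)=0$, we have $H^2_\fm(L^p)\simeq H^2_\fm(L^p/\Omega^p)$.

(a) Let $\iota$ be contraction with the Euler vector field. For $\alpha\in Z_2$, applying $\iota$ to $\dd f\wedge\alpha=0$ gives $d\cdot f\alpha=\dd f\wedge\iota\alpha$. Hence $\dd f\wedge{}:L^1\to Z_2$ is surjective. Its kernel is the free module $R\,\dd f/f$, because $\hht I\geq2$. It follows that $L^1$ satisfies Serre's condition $(S_2)$ and that
\begin{equation}\label{wedge}
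\dd f\wedge{}:H^2_\fm(L^1)_k\longrightarrow W_{d-2+k}\quad\mbox{is an isomorphism}.
\end{equation}
So far only the reducedness of $f$ has been used.

Let $A=R/(f)$, with total ring of fractions $Q$ and normalization $\overline A$. For $\eta\in L^1$ the image of $f\eta$ in $\Omega^1\otimes_RQ$ equals $g\,\dd f$ for a unique $g\in Q$, the {\em residue} of $\eta$. The residue embeds $L^1/\Omega^1$ in $Q$ and preserves weights. Its image is $\overline A$. This is due to Saito (\cite[\S2]{Saito}), and we recall the reason. The $A$-module $L^1/\Omega^1$ satisfies $(S_2)$ by the depth lemma, and so does $\overline A$. It is thus enough to compare them in codimension one, where $f$ is analytically $u$ or $uv$. There $L^1$ is generated by $\Omega^1$ and $\dd u/u$, together with $\dd v/v$ in the second case, and the claim is clear.

Since $H^2_\fm(\overline A)_k=H^1(S,\cO_S(k))$, assertion (a) follows from (\ref{wedge}).

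(b) Let $\cL^p$ be the coherent analytic sheaf on $\pp^3$ associated with the graded module $L^p/\Omega^p$. By GAGA, $H^1(\pp^3,\cL^p)\simeq H^2_\fm(L^p)_0$. The exterior derivative gives a $\CC$-linear map of sheaves $\dd:\cL^1\to\cL^2$. It is compatible with these isomorphisms, as one sees on the \v Cech complexes of the standard cover.

By the proof of (a), $\cL^1\simeq\nu_*\cO_S$. We claim that $\dd$ kills the subsheaf $\nu_*\CC_S$. The sheaf $\cL^2$ is contained in the locally free $\cO_X$-module associated with $f^{-1}\Omega^2/\Omega^2$, so the claim can be checked at smooth points of $X$. There a constant $c$ is the residue of the closed form $c\,\dd f/f$, which proves it. As $\nu$ is finite, the composite
$$H^1(S,\CC)\longrightarrow H^1(S,\cO_S)\stackrel{\dd}{\longrightarrow}H^1(\pp^3,\cL^2)$$
is therefore zero.

The first map is surjective. Indeed, the identity component of the Picard scheme of a normal complex projective variety is projective (\cite[Theorem 9.5.4]{Kleiman}). So $H^1(S,\cO_S)/H^1(S,{\mathbb Z})$ is compact, and the image of $H^1(S,{\mathbb Z})$ spans $H^1(S,\cO_S)$.

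Hence $\dd$ vanishes on $H^2_\fm(L^1)_0$. The operator $\dd f\wedge{}$ maps $L^2$ to $Z_1$ and anticommutes with $\dd$. By (\ref{wedge}), $\partial$ vanishes on $W_{d-2}$.
\qed

\subsection{The role of the irregularity}

\begin{Theorem}\label{irregularity}
Let $X=V(f)\subset\pp^3$ be a seminormal surface of degree $d$, with normalization $S$, and let $q=q(S)$.
\begin{enumerate}
\item[{\rm (a)}] If the gradient ideal of $f$ is of linear type, then $q=0$. More precisely, if {\rm (L2)} holds, then $\cK$ has rank at least $q$ over $\CC[\TT]$.
\item[{\rm (b)}] Assume that {\rm (L2)} holds and that $H^1(S,\cO_S(k))=0$ for all $k\geq1$. Then:
\begin{enumerate}
\item[{\rm (i)}] $\fm\cK=0$, and $\cK\simeq H^1(S,\cO_S)\otimes_\CC\CC[\TT]$ with generators in bidegree $(d-2,2)$. Thus the Rees algebra is defined by the equations of the symmetric algebra together with $q$ forms of bidegree $(d-2,2)$, and no fewer will do.
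\item[{\rm (ii)}] The gradient ideal is of linear type if and only if $q=0$, if and only if $\Sym$ is Cohen--Macaulay.
\item[{\rm (iii)}] The Rees algebra $\Rees$ and the Aluffi algebra $\cA$ are Cohen--Macaulay, and the kernel of $\overline\Sym\twoheadrightarrow\cA$ is isomorphic to $\cK$.
\end{enumerate}
\end{enumerate}
\end{Theorem}
\demo (a) By Lemma~\ref{local} it suffices to prove the second statement. Fix $t\in\CC^4$ and let $\ell=\sum t_ix_i$. Multiplication by $\ell$ is nilpotent on the finite-dimensional spaces $W$ and $W'$. So for each $s\in\CC$ the exponential $e^{s\ell}$ is a well-defined automorphism of both. By (\ref{leibniz}),
$$e^{-s\ell}\circ\partial\circ e^{s\ell}=\partial+s\,\psi_t.$$
Hence for all $s\neq0$, using Lemma~\ref{residue},
$$\rk(\psi_t+s^{-1}\partial)=\rk\partial\leq\dim_\CC W-q.$$
Rank cannot increase in a limit. Letting $s\to\infty$, we get $\dim_\CC\ker\psi_t\geq q$. As $t$ is arbitrary, $\ker\psi$ has rank at least $q$. Now apply Proposition~\ref{torsion}(a).

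(b) Mumford's vanishing theorem (\cite{Mumford}) says that the inverse of an ample line bundle on a normal complex projective surface has no first cohomology. So $H^1(S,\cO_S(k))=0$ for all $k\neq0$. By Lemma~\ref{residue}, $W=W_{d-2}\simeq H^1(S,\cO_S)$ and $\partial=0$. In particular $\fm W=0$. Moreover, (\ref{leibniz}) gives
$$\dd x_i\wedge\alpha=\partial(x_i\alpha)-x_i\,\partial\alpha=0\qquad(\alpha\in W),$$
so $\psi=0$. Assertions (i) and (ii) now follow from Proposition~\ref{torsion}(a),(b) and Lemma~\ref{cycles}(b). Assertion (iii) follows from Propositions~\ref{torsion}(c) and \ref{aluffi}, since $\tilde f\cK\subset\fm\cK=0$.
\qed

\begin{Corollary}\label{projection}
Let $S\subset\pp^N$, $N\geq4$, be a smooth irreducible surface of degree $d\geq2$ with $H^1(S,\cO_S(k))=0$ for all $k\geq1$. Then the conclusions of Theorem~{\rm\ref{irregularity}(b)} hold for a general projection $X\subset\pp^3$ of $S$. In particular, the gradient ideal of $X$ is of linear type if and only if $q(S)=0$.
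\end{Corollary}
\demo The projection is finite and birational, so $S$ is the normalization of $X$. It is classical (\cite[Chapter 4, \S6]{GH}) that the singularities of $X$ are analytically $uv=0$, apart from finitely many points of type $uvw=0$ or $u^2=v^2w$. Thus $X$ is seminormal, and (L2) holds by Remark~\ref{qh}.
\qed

\begin{Example}\rm
The image of $\pp^2$ under four general forms of any degree $m\geq2$ has gradient ideal of linear type. So has a general projection of any smooth $K3$ surface, by Kodaira vanishing. For a general projection of any abelian surface, the Rees algebra has exactly two nonlinear equations. By Serre vanishing, the corollary applies to every smooth projective surface after a high enough Veronese embedding, so every number of nonlinear equations occurs.
\end{Example}

\subsection{Quartic surfaces}

We now write $x,y,z,w$ for the variables. Let $f$ be a form of bidegree $(2,2)$ in $(x,y)$ and $(z,w)$ that defines a smooth curve in $\pp^1\times\pp^1$. We call $V(f)\subset\pp^3$, and any surface projectively equivalent to it, an {\em elliptic scroll with two double lines}. Its singular locus consists of the lines $x=y=0$ and $z=w=0$. It is seminormal, because the discriminant of $f$ with respect to either pair of variables is not identically zero.

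\begin{Theorem}\label{quartics}
Let $X\subset\pp^3$ be a seminormal surface of degree at most $4$, not necessarily irreducible. Its gradient ideal is of linear type if and only if {\rm (L2)} holds and $X$ is not an elliptic scroll with two double lines.

Every such scroll satisfies {\rm (L1)} and {\rm (L2)}. Its Rees algebra is Cohen--Macaulay and has exactly one nonlinear equation, of bidegree $(2,2)$.
\end{Theorem}
\demo For a scroll, the syzygy $(x,y,-z,-w)$ vanishes nowhere, so (L2) holds. The Hartshorne--Rao module of two skew lines is $\CC$, in degree $0$. Since $\rho=2$, Lemmas~\ref{cycles} and \ref{residue} give $q(S)=1$ and $H^1(S,\cO_S(k))=0$ for $k\neq0$. Theorem~\ref{irregularity}(b) yields the assertions on scrolls.

By Theorem~\ref{criterion}, it remains to show that $M=0$ for every other $X$. If $X$ is irreducible, a general plane section is an irreducible curve with $\deg\Gamma$ nodes. In that case $\deg\Gamma\leq3$, and $\deg\Gamma\leq1$ if $d\leq3$.

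\medskip

{\sc Case 1:} {\em $X$ is irreducible and $\Gamma$ is connected or empty.}

We may assume that $\Gamma$ is nonempty and not contained in a plane. As $\Gamma$ is reduced and connected, $M_j=0$ for $j\leq0$. Let $Y=\Gamma\cap\Pi$ be a general plane section, and consider
$$0\to{\cal I}_\Gamma(j-1)\to{\cal I}_\Gamma(j)\to{\cal I}_{Y/\Pi}(j)\to0.$$
Since $M_0=0$, a line containing $Y$ would lift to a plane containing $\Gamma$. So $Y$ consists of three non-collinear points, and $H^1({\cal I}_{Y/\Pi}(j))=0$ for $j\geq1$. Hence $M_{j-1}\to M_j$ is surjective for $j\geq1$, and $M=0$.

\medskip

{\sc Case 2:} {\em $X$ is irreducible and $\Gamma$ is disconnected.}

Then $d=4$, and $\Gamma$ is the disjoint union of a line $\Lambda$ and a curve $\Gamma'$ of degree $1$ or $2$. Suppose that $\Gamma'$ is a plane conic, possibly reducible. Its plane cuts $X$ exactly in $\Gamma'$ counted twice. The line $\Lambda\subset X$ meets this plane, hence meets $\Gamma'$, a contradiction. Suppose next that $\Gamma$ consists of three skew lines. Any line meeting all three has intersection number at least $6$ with $X$ unless it lies on $X$. So $X$ contains the quadric swept out by these lines, again a contradiction.

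Thus $\Gamma$ consists of two skew lines. In suitable coordinates $f\in(x,y)^2\cap(z,w)^2$, so $f$ has bidegree $(2,2)$. A singular point of the corresponding curve in $\pp^1\times\pp^1$ would give a third singular line of $X$. Therefore $X$ is an elliptic scroll with two double lines.

\medskip

{\sc Case 3:} {\em $X$ is reducible.}

Each component $X_i$ is seminormal of degree at most $3$. Its normalization $S_i$ satisfies $H^1(S_i,\cO_{S_i}(k))=0$ for all $k$. This is clear for a plane, and otherwise follows from Case 1 and Lemmas~\ref{cycles} and \ref{residue}. Since $S$ is the disjoint union of the $S_i$, the same two lemmas applied to $X$ give $M=0$.
\qed

Degree four is the least degree in which anything goes wrong.

\begin{Corollary}
Every reduced cubic surface has gradient ideal of linear type.
\end{Corollary}
\demo If $X$ is a cone, then $I$ is extended from the gradient ideal of a reduced plane cubic. The singularities of such a curve are quasi-homogeneous, so Theorem~\ref{criterion} applies with $n=2$.

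An irreducible cubic surface that is not a cone has only rational double points, or else is projectively equivalent to $x^2z+y^2w$ or to $x^2z+xyw+y^3$ (\cite{BW}). A reducible one that is not a cone is the union of a plane and an irreducible quadric, and is equivalent to
$$w(x^2+y^2+z^2+w^2),\qquad w(x^2+y^2+z^2)\qquad\mbox{or}\qquad w(wz+xy).$$
Apart from transversal crossings and rational double points, the only singularities of these surfaces are finitely many points with local equation $x^2+y^2w$, $x^2+xyw+y^3$ or $w(w+xy)$. All are quasi-homogeneous. So $X$ is seminormal and satisfies (L2), and Theorem~\ref{quartics} applies.
\qed

One might expect from the above that linear type forces $M=0$. This fails already for a quartic with a triple line.

\begin{Example}\label{nontame}\rm
Let $f=x^3z+(y^3+x^2y)w$, so that
$$I=\big(3x^2z+2xyw,\ (x^2+3y^2)w,\ x^3,\ y^3+x^2y\big).$$
We claim that $I$ is of linear type, that $\Rees$ is not Cohen--Macaulay, and that $f$ is not tame.

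The only minimal prime of $I$ is $\fp=(x,y)$. The first two generators are coprime binary quadrics over $\CC(z,w)$. So locally at $\fp$ they generate an ideal containing $\fp^3$, and (L1) holds. The syzygy $(x,y,-3z,-3w)$ gives (L2).

Let $J=\fp^3+(x^2+3y^2,\ 3x^2z+2xyw)$, so that $J_\fp=I_\fp$. As a module over $P=\CC[z,w]$,
$$R/J\simeq P\oplus P(-1)^2\oplus\big((z,w)P\big)(-1).$$
This is torsionfree, so $J$ is $\fp$-primary and $J=I_\Gamma$. The decomposition also shows that $M\simeq\CC$, in degree $1$. Since $\rho=2$, Theorem~\ref{criterion} asks us to compare $\fb_t$ and $I(F_t)$ in degree $1$ only.

Let $t$ be general and scale it so that $t_2=1$. Then $F_t$ consists of the three points given by
$$x=1,\qquad y^3+y=t_3,\qquad w=\frac{t_1}{3y^2+1},\qquad z=\frac{t_0-2yw}{3}.$$
If $ax+by+cw$ vanishes on $F_t$, then
$$(a+by)(3y^2+1)+ct_1=3b\,(y^3+y-t_3)$$
as polynomials in $y$. The coefficients of $y^2$ and $y$ give $a=b=0$, and then $c=0$. So $I(F_t)_1$ has dimension at most one. It contains the element $t_0x+t_1y-3z-3t_3w$ of $\fb_t$. Hence $I$ is of linear type.

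On the other hand $M\neq0$, so $\Rees=\Sym$ is not Cohen--Macaulay by Proposition~\ref{torsion}(b). Finally $H^2_\fm(L^1)\neq0$ by (\ref{wedge}), so the module of logarithmic $1$-forms has projective dimension $2$.
\end{Example}

Theorem~\ref{criterion} decides the linear type property for any given reduced quartic surface, but we have listed the exceptions only among the seminormal ones.

\begin{Question}\rm
Which quartic surfaces that are not seminormal satisfy (L1) and (L2) and yet have a gradient ideal that is not of linear type?
\end{Question}

\end{document}
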